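\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\,\mathrm d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\GL}{\mathrm{GL}}
\renewcommand{\P}{\operatorname{\mathsf P}}
\DeclareMathOperator{\E}{\mathsf E}
\DeclareMathOperator{\cov}{\mathsf{Cov}}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\vr}{vrad}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ent}{Ent}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
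\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title{Two-sided characterization of affine quermassintegrals\\
and the isomorphic form of Lutwak's monotonicity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Affine quermassintegrals are the affine-invariant counterparts of the intrinsic volumes of a convex body.
In 1988, Lutwak conjectured that, once normalized, they decrease with the index, as intrinsic volumes do.
The comparison with the last term, the volume, is a theorem of E.~Milman and Yehudayoff.
For two general indices, it has remained open whether the conjecture holds even up to a universal factor.
We settle this isomorphic problem by finding the order of the best constant for every pair of indices in every dimension $n$.
In particular, the conjectured inequalities hold up to a universal factor for all convex bodies and all indices beyond $\log n$, while below $\log n$ they hold, up to such a factor, in the opposite direction.
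This follows from a formula valid for each individual body: its $k$-th affine quermassintegral is equivalent to its classical quermassintegral of order $\max\{k,\lceil ne^{-k}\rceil\}$, minimized over volume-preserving linear maps.
The proof carries Mourtada's approach to Gaussian small ball probabilities, through local widths and covering numbers, over to a non-convex problem on random matrices.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

The volumes of the projections of a convex body can be averaged in many ways.
The arithmetic mean leads to the Brunn--Minkowski theory, and a suitable negative moment leads to its affine counterpart; see~\cite{Gar06,MY23}.
The goal of this paper is to compute the second average in terms of the first, up to universal constants, and to deduce how it depends on the dimension of the projections.

Section~\ref{sec:background} recalls Lutwak's conjecture and what is known about it.
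Section~\ref{sec:char} states the characterization, and Section~\ref{sec:comp} the resulting comparison inequalities.
Section~\ref{sec:idea} explains the link with small ball probabilities.

\subsection{Classical and affine quermassintegrals}
\label{sec:background}

\paragraph{Definitions.}
The volume radius of a $k$-dimensional convex body $D$ is $\vr(D)=(\vol(D)/\vol(B_2^k))^{1/k}$.
Let $K\subset\R^n$ be a convex body, $F$ a uniformly distributed $k$-dimensional subspace, and $P_F$ the orthogonal projection onto $F$.
We normalize the classical and affine quermassintegrals as
\begin{equation}
Q_k(K)=\big(\E\,\vr(P_FK)^{k}\big)^{1/k},
\qquad
\Phi_k(K)=\big(\E\,\vr(P_FK)^{-kn}\big)^{-1/(kn)} .
\end{equation}
Thus $Q_1$ is half the mean width, $Q_n=\Phi_n=\vr$, and $\Phi_k\leq Q_k$.
The quantities $\Phi_k$ were introduced by Lutwak~\cite{Lut84}.
Grinberg~\cite{Gri91} proved that $\Phi_k(TK)=|\det T|^{1/n}\Phi_k(K)$ for $T\in\GL_n$.
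The $Q_k$ have no such invariance, and we set
\[
Q_k^{\min}(K)=\inf\{Q_k(TK): |\det T|=1\}.
\]

\paragraph{Lutwak's conjecture.}
Alexandrov's inequalities state that $Q_1\geq Q_2\geq\dots\geq Q_n$.
Lutwak~\cite{Lut88} conjectured the affine analogue
\begin{equation}
\label{eq:lutwak}
\Phi_m(K)\leq\Phi_k(K)\qquad\text{for } 1\leq k\leq m\leq n;
\end{equation}
see also~\cite[Problem~9.5]{Gar06}.
The case $m=n$ contains the Blaschke--Santal\'o inequality for symmetric bodies and the Petty projection inequality.
It was first obtained up to a universal factor by Paouris and Pivovarov~\cite{PP13}, and then exactly.

\begin{theorem}[\cite{MY23}]
\label{thm:MY}
Every convex body $K\subset\R^n$ satisfies $\Phi_k(K)\geq\vr(K)$ for $1\leq k\leq n$.
\end{theorem}

The case $m<n$ is left open in~\cite{MY23}.
Chen, Li, Xi and Xu~\cite{CLXX26} found that the exact inequality fails for small perturbations of the ball when $n$ is large compared with $km$.
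Such examples leave intact the \emph{isomorphic} problem: does~\eqref{eq:lutwak} hold up to a universal factor, and if not, how large a factor is needed?

The best bound that we can extract from the literature passes through the volume.
Paouris and Pathak~\cite{PP26} proved that $Q_m^{\min}(K)\lesssim\sqrt{\log(en/m)}\,\vr(K)$.
With Theorem~\ref{thm:MY}, this gives
\begin{equation}
\label{eq:known}
\Phi_m(K)\lesssim\sqrt{\log(en/m)}\;\Phi_k(K).
\end{equation}
Comparisons with the volume only confine $\Phi_k(K)$ and $\Phi_m(K)$ to intervals.
To compare them with each other, we shall locate each of them for the body at hand.

\subsection{Characterization of affine quermassintegrals}
\label{sec:char}

\paragraph{Main result.}
The next theorem identifies every affine quermassintegral of every convex body with a minimal classical quermassintegral.

\begin{theorem}
\label{thm:main}
For a universal constant $C$, all $1\leq k\leq n$ and all convex bodies $K\subset\R^n$,
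\begin{equation}
C^{-1}Q_j^{\min}(K)\leq\Phi_k(K)\leq C\,Q_j^{\min}(K),
\qquad\text{where } j=\max\{k,\lceil ne^{-k}\rceil\}.
\end{equation}
\end{theorem}

The proof is completed in Section~\ref{sec:proof-main}.
For $k=1$, the index $j$ is proportional to $n$ and $Q_j^{\min}\asymp\vr$.
The statement then amounts to the Blaschke--Santal\'o and Bourgain--Milman inequalities, both of which we use.
For $k\geq\log n$ one has $j=k$.
In that range, the theorem says that in a suitable position the moments of $\vol(P_FK)^{1/k}$ of all orders between $-kn$ and $k$ are comparable.

\begin{corollary}
\label{cor:consequences}
Let $K\subset\R^n$ be a convex body, with $n\geq2$.
\begin{enumerate}
\item If $k\geq\log n$ and $Q_k(K)\leq2Q_k^{\min}(K)$, then for all $\eps>0$,
\[
\P\big(\vr(P_FK)\leq\eps\,Q_k(K)\big)\leq(C\eps)^{kn}.
\]
\item The minimal mean width satisfies $Q_1^{\min}(K)\asymp\Phi_{\lceil\log n\rceil}(K)\asymp\max_k\Phi_k(K)$.
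\item If $k\leq m\leq\log n$, then $\Phi_k(K)\lesssim\Phi_m(K)$.
\item If $k\leq\log(n/k)$, then $\Phi_k(K)\asymp\Phi_{\lceil ne^{-k}\rceil}(K)$.
\end{enumerate}
\end{corollary}

\subsection{Comparison inequalities}
\label{sec:comp}

\paragraph{The isomorphic form of Lutwak's conjecture.}
Theorem~\ref{thm:main} yields the order of the best constant in~\eqref{eq:lutwak}.

\begin{theorem}
\label{thm:lutwak}
For all $1\leq k\leq m\leq n$, with the supremum taken over convex bodies in $\R^n$,
\begin{equation}
\label{eq:best}
\sup_K\frac{\Phi_m(K)}{\Phi_k(K)}\asymp\Big(1+\frac{\min\{m,\log(n/m)\}}{k}\Big)^{1/2}.
\end{equation}
In particular, $\Phi_m(K)\leq C\,\Phi_k(K)$ for every convex body whenever $\log n\leq k\leq m$.
\end{theorem}

Hence~\eqref{eq:lutwak} holds up to a bounded factor exactly when $k\gtrsim\min\{m,\log(n/m)\}$.
Up to universal factors, the sequence $(\Phi_k(K))_k$ has the same shape for all bodies.
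It rises from the volume radius at $k=1$ to the minimal mean width at $k\approx\log n$, and then falls back to the volume radius.
Our arguments lose constant factors, so they do not determine the triples $(k,m,n)$ for which the supremum in~\eqref{eq:best} equals~$1$.

\paragraph{Other negative moments.}
For $0<p\leq n$, let $\Phi_{k,p}(K)=(\E\,\vr(P_FK)^{-kp})^{-1/(kp)}$.
Milman and Yehudayoff~\cite{MY23} extended the conjecture to $\Phi_{m,p}\leq\Phi_{k,p}$ for $k\leq m$.
They proved this for $m\geq p$ and posed the range $m<p$ as a problem.
For integer $p$ we obtain the following in that range.

\begin{corollary}
\label{cor:Lp}
For all integers $1\leq k\leq m\leq p\leq n$ and all convex bodies $K\subset\R^n$,
\[
\Phi_{m,p}(K)\leq C\Big(1+\frac{\min\{m,\log(p/m)\}}{k}\Big)^{1/2}\Phi_{k,p}(K).
\]
\end{corollary}

Theorem~\ref{thm:lutwak} and both corollaries are proved in Section~\ref{sec:proof-comp}.

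\subsection{The role of local widths}
\label{sec:idea}

Mourtada~\cite{Mou26} showed that the lower tail of $h_K(G)$, for a standard Gaussian vector $G$, is governed by the Gaussian widths of the local sets $K_r=K\cap rB_2^n$ together with the covering numbers of $K$.
He also showed that this lower tail encodes the intrinsic volumes.
The mechanism that we borrow is to apply concentration to $K_r$, whose support function has a small Lipschitz constant, and to account for the rest of $K$ by a covering.

The main difficulty in Theorem~\ref{thm:main} is the lower bound on $\Phi_k$.
It is a small ball estimate, at the level $e^{-kn}$, for a volume which is not a convex function of the underlying Gaussian matrix.
We first relate $\Phi_k(K)^{-kn}$ to the probability that a Gaussian $n\times k$ matrix $A$ maps $n$ independent random vectors $y_1,\dots,y_n$ into $K^\circ$.
We then impose these convex constraints one at a time.
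If a new constraint $Ay\in K^\circ$ is not too unlikely given the previous ones, localization bounds the conditional \emph{expectation} of $h_{K_r}(Ay)$.
This confines $y$ to a convex body, whose volume we estimate in Section~\ref{sec:matrices}.
That estimate again goes through local widths and covering numbers, and it is the source of the index $ne^{-k}$.

\subsection{Related work}

\paragraph{Comparison with the volume.}
Upper bounds on $\Phi_k/\Phi_n$ were studied by Dafnis and Paouris~\cite{DP12} and by Chasapis and Skarmogiannis~\cite{CS19}.
The elementary inequality $\Phi_k\leq Q_k^{\min}$ is already used in~\cite{DP12}.
The optimal upper bound on $Q_1^{\min}/\vr$ is due to Paouris and Pathak~\cite{PP26} and, independently, to Bizeul~\cite{Biz26}.

\paragraph{Origin of the tools.}
The position of Section~\ref{sec:position} is a variant of Bobkov's maximal Gaussian measure position~\cite{Bob11}.
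Paouris and Pathak~\cite{PP26}, building on~\cite{EL14,BK25}, bound local widths in that position by counting the small eigenvalues of a random matrix.
Lemma~\ref{lem:width} follows this idea, and the estimates of Lemma~\ref{lem:profile} for $\delta=1/2$ correspond to theirs.
Averaging independent copies and applying a matrix Chernoff bound appears, for the central limit theorem, in~\cite{EMZ20}.
Deriving an integration by parts formula from infinitesimal rotations is familiar from Stein's method~\cite{Mec08}.
The matrix parameter $v$ of Lemma~\ref{lem:matrix} is that of~\cite{BBvH23}, and the method of proof is that of~\cite{BKNPW26}; we claim no novelty for that lemma.

\subsection{Organization of the paper}

Section~\ref{sec:local} relates local widths to minimal intrinsic volumes, and shows that the latter vary slowly with the index.
Section~\ref{sec:matrices} proves volume and entropy bounds for random matrices.
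Section~\ref{sec:proof-main} establishes Theorem~\ref{thm:main}, and Section~\ref{sec:proof-comp} derives its consequences.

\subsection{Notation}

Convex bodies are compact with nonempty interior, and symmetric means origin-symmetric.
We write $|x|$ for the Euclidean norm, $h_K$ for the support function, $K^\circ$ for the polar body, and $\vol$ for the volume in the relevant dimension.
Spaces of matrices carry the Hilbert--Schmidt structure, and $\preceq$ is the semidefinite order.
The standard Gaussian measure on any Euclidean space is $\gamma$, and $w(K)=\int h_K\di\gamma$.
The covering number $N(K,r)$ is the least number of Euclidean balls of radius $r$ covering $K$; the centers may be taken in $K$.
Differential entropy is denoted by $\ent$.
The letters $c,C$ denote positive universal constants that may change at each occurrence, and $\lesssim,\asymp$ hide such constants.

\section{Local widths and minimal intrinsic volumes}
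\label{sec:local}

\subsection{Preliminaries}

By the Rogers--Shephard inequality, $\vr(D)\leq\vr(D-D)\leq4\vr(D)$ for every convex body $D$.
Replacing $K$ by $K-K$ therefore changes $\Phi_k$ and $Q_j^{\min}$ by a factor of at most $4$.
\emph{Until the end of Section~\ref{sec:proof-main}, $K\subset\R^n$ is symmetric, $L=K^\circ$, and $K_r=K\cap rB_2^n$.}
For symmetric $D$, the Blaschke--Santal\'o and Bourgain--Milman inequalities give
\begin{equation}
\label{eq:BM}
\vr(D)\vr(D^\circ)\asymp1 .
\end{equation}
These classical facts can be found in~\cite{AGM15}.

Let $\Gamma$ be a standard Gaussian $j\times n$ matrix with row space $F$. Then
\begin{equation}
\label{eq:Gamma}
\vol(\Gamma K)=\det(\Gamma\Gamma^\top)^{1/2}\vol(P_FK).
\end{equation}
Here $F$ is uniform and independent of the determinant, which is distributed as a product of independent variables $\chi^2_n,\dots,\chi^2_{n-j+1}$.
The intrinsic widths of~\cite{Mou26} thus satisfy
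\[
\theta_j(K):=\big(\E\,\vr(\Gamma K)^j\big)^{1/j}\asymp\sqrt n\,Q_j(K).
\]
By the Alexandrov--Fenchel inequalities, $w(K)=\theta_1(K)\geq\dots\geq\theta_n(K)$.
We define
\[
\theta_j^{\min}(K)=\inf_{|\det T|=1}\theta_j(TK),
\qquad
\Omega_t(K)=\theta^{\min}_{\lceil ne^{-t}\rceil}(K)\quad(t\geq0).
\]
The function $t\mapsto\Omega_t(K)$ is nondecreasing, and $\Omega_t(TK)=|\det T|^{1/n}\Omega_t(K)$.
By~\eqref{eq:BM},
\begin{equation}
\label{eq:Omega0}
\Omega_0(K)\asymp\sqrt n\,\vr(K)\asymp\vol(L)^{-1/n}.
\end{equation}
In this notation, Theorem~\ref{thm:main} reads
\begin{equation}
\label{eq:goal}
\sqrt n\,\Phi_k(K)\asymp\Omega_{\ell_k}(K),\qquad \ell_k=\min\{k,\log(n/k)\}.
\end{equation}

We use the following description of intrinsic widths by small ball probabilities.

\begin{theorem}[\cite{Mou26}, Theorem~1.9]
\label{thm:mourtada}
For symmetric $K$ and $1\leq j\leq n$, one has $\theta_j(K)\asymp\inf_{u>0}u\,\gamma(uL)^{-1/j}$.
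\end{theorem}

Taking the infimum over positions gives
\begin{equation}
\label{eq:variational}
\theta_j^{\min}(K)\asymp\Big(\sup_{T\in\GL_n}\frac{\gamma(TL)}{|\det T|^{j/n}}\Big)^{-1/j}.
\end{equation}

We also need Caffarelli's contraction theorem.

\begin{theorem}[\cite{Caf00}]
\label{thm:caffarelli}
Let $\nu$ be $\gamma$ conditioned on a closed convex set with nonempty interior.
The Brenier map $\tau$, that is, the unique gradient of a convex function that pushes $\gamma$ forward to $\nu$, is $1$-Lipschitz.
\end{theorem}

In particular, $0\preceq D\tau\preceq I$ almost everywhere.
The Gaussian Poincar\'e and concentration inequalities then give, for every $\Lambda$-Lipschitz $f$ and $t\geq0$,
\begin{gather}
\cov(\nu)\preceq\int(D\tau)^2\di\gamma\preceq\int D\tau\di\gamma,\label{eq:poincare}\\
\nu\Big(f\leq\int f\di\nu-t\Big)\leq e^{-t^2/(2\Lambda^2)}.\label{eq:conc}
\end{gather}

The next lemma passes between a body and its local sets; compare~\cite[Section~2.5]{Mou26}.

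\begin{lemma}
\label{lem:cover}
For all $r>0$, $1\leq j\leq n$ and $T\in\GL_n$,
\[
\theta_j(TK)\leq2N(K,r)^{1/j}\,\theta_j(T(K_r)),
\qquad
\log N(K,r)\lesssim\sum_{i\geq0}\frac{w(K_{2^ir})^2}{4^ir^2}.
\]
In particular, if $\log N(K,r)\lesssim ne^{-t}$, then $\Omega_t(K)\lesssim\Omega_t(K_r)\leq w(K_r)$.
\end{lemma}

\begin{proof}
For $x\in K$, symmetry and convexity give $K\cap(x+2rB_2^n)\subset x+2K_r$.
Hence $K$ is covered by $N(K,r)$ translates of $2K_r$.
Applying $\Gamma T$ and taking expected volumes proves the first bound.
The same inclusion gives $N(K,r)\leq N(K,2r)N(K_r,r/2)$.
By Sudakov's inequality, $\log N(K_r,r/2)\lesssim w(K_r)^2/r^2$.
Iterating proves the second bound.
\end{proof}

\subsection{Choice of position}
\label{sec:position}

Formula~\eqref{eq:variational} suggests a position for $L$.
We shall need it for bodies of matrices as well.

\begin{lemma}
\label{lem:position}
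Let $0<\delta\leq1/2$, and let $\cB\subset\R^{n\times m}$ be a convex body invariant under $A\mapsto AU$ for all $U\in O(m)$.
The function $f(T)=\gamma(T\cB)|\det T|^{-\delta m}$ attains its maximum on $\GL_n$.
If it does so at $T=I$, we say that $\cB$ is in \emph{$\delta$-position}.
In that case:
\begin{enumerate}
\item $\gamma$ conditioned on $\cB$ is centered, with covariance $(1-\delta)I$;
\item if $\delta=1/2$, then $\vol(\cB)^{1/(nm)}\asymp1$ and $\gamma(\cB)\geq c^{nm}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\cB$ lies in the centered ball of radius $R$, and let $s_i$ be the singular values of $T$.
Then $f(T)\leq\prod_i(\min\{1,Rs_i\}s_i^{-\delta})^m$.
Each factor is bounded, and tends to $0$ as $s_i\to0$ or $s_i\to\infty$.
Thus a maximizer exists.

Assume that $I$ is a maximizer, and let $A$ have the conditioned law.
The function $f(T)$ is proportional to $|\det T|^{(1-\delta)m}\int_\cB e^{-\|TX\|_\HS^2/2}\di X$.
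Differentiating at $I$ gives $\E AA^\top=(1-\delta)mI$.
By invariance, the columns of $A$ are centered, uncorrelated and identically distributed.
This proves the first claim.

The same invariance shows that some $T\cB$ has volume one and scalar covariance under its uniform measure.
By the slicing theorem of Klartag and Lehec~\cite{KL25}, this scalar is at most a universal constant.
Jensen's inequality then gives $\gamma(T\cB)\geq c^{nm}$.
Since $|\det T|^m=1/\vol(\cB)$, for $\delta=1/2$ we obtain
\[
\min\{1,\vol(\cB)\}\geq\gamma(\cB)=f(I)\geq f(T)\geq c^{nm}\vol(\cB)^{1/2}.
\]
The second claim follows.
\end{proof}

\subsection{Kernels and local widths}

\begin{definition}
\label{def:kernel}
A \emph{kernel of cost $u$} for $K$ is a pair $(G,H)$, where $G$ is a standard Gaussian vector in $\R^n$ and $H$ is a random symmetric matrix with $0\preceq H\preceq I$, such that
\[
\E\tr\big(D\psi(G)H\big)\leq u\qquad\text{for every Lipschitz map }\psi:\R^n\to K .
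\]
\end{definition}

A kernel with few small eigenvalues forces the local widths to be small.

\begin{lemma}
\label{lem:width}
Let $(G,H)$ be a kernel of cost $u$, and let $b$ be the expected number of eigenvalues of $H$ below $1/4$.
Then $w(K_r)\leq4u+r\sqrt{2b}$ for every $r>0$.
\end{lemma}

\begin{proof}
For $\mu>0$, let $\Pi$ be the nearest point projection onto $\mu K$.
It is $1$-Lipschitz, and it is the gradient of the convex function
\[
f(x)=\max_{z\in\mu K}\big\{\langle z,x\rangle-|z|^2/2\big\}=\langle\Pi(x),x\rangle-|\Pi(x)|^2/2 .
\]
Thus $0\preceq D\Pi\preceq I$ almost everywhere.
Let $P$ be the spectral projection of $H$ on $[0,1/4)$, so that $4H\succeq I-P$.
Taking $\psi=\Pi/\mu$ and integrating by parts,
\[
4\mu u\geq\E\tr D\Pi(G)-b=\E\langle\Pi(G),G\rangle-b\geq\E f(G)-b\geq\mu\,w(K_r)-\frac{\mu^2r^2}2-b .
\]
Divide by $\mu$ and optimize.
\end{proof}

\begin{lemma}
\label{lem:profile}
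Suppose that $K$ has a kernel of cost $1$ with $\E H\succeq(1-\delta)I$, where $0<\delta\leq1/2$.
Set $\phi(r)^2=1+\log_+(nr^2)/\log(1/\delta)$.
Then for all $r>0$ and $1\leq i\leq n$,
\begin{equation}
\label{eq:profile}
w(K_r)\lesssim\phi(r),\qquad
\log N(K,r)\lesssim\frac{\phi(r)^2}{r^2},\qquad
\theta_i(K)^2\lesssim1+\frac{\log(n/i)}{\log(1/\delta)} .
\end{equation}
\end{lemma}

\begin{proof}
Take independent copies $(G_l,H_l)_{l\leq q}$, and put $\bar G=q^{-1/2}\sum_lG_l$ and $\bar H=q^{-1}\sum_lH_l$.
Condition on all copies but one, and apply Definition~\ref{def:kernel} to $x\mapsto\psi(q^{-1/2}x+x_0)$.
This gives $\E\tr(D\psi(\bar G)H_l)\leq\sqrt q$, so $(\bar G,\bar H)$ is a kernel of cost $\sqrt q$.

Let $Y_l=\log(1/\delta)(I-H_l)$.
By convexity, $e^{Y_l}\preceq I+(\delta^{-1}-1)(I-H_l)$.
Hence $\E e^{Y_l}\preceq(2-\delta)I\preceq\delta^{-2/3}I$.
Applying the Golden--Thompson inequality $q$ times, as in~\cite{AW02}, gives $\E\tr\exp(\sum_lY_l)\leq n\delta^{-2q/3}$.
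Each eigenvalue of $\bar H$ below $1/4$ contributes at least $\delta^{-3q/4}$ to this trace.
Their expected number is thus at most $n\delta^{q/12}$, which is at most $r^{-2}$ for $q=\lceil12\phi(r)^2\rceil$.
Lemma~\ref{lem:width} proves the first estimate.

The second estimate follows from Lemma~\ref{lem:cover}, because $\phi(2^lr)^2\leq\phi(r)^2+2l$.
For the third, let $a$ be its right-hand side and take $r^2=a/i$.
Then $\phi(r)^2\leq a+\log_2a\leq2a$, so $\log N(K,r)\lesssim i$.
Lemma~\ref{lem:cover} yields $\theta_i(K)\lesssim w(K_r)\lesssim\sqrt a$.
\end{proof}

\begin{lemma}
\label{lem:kernel-position}
If $L$ is in $\delta$-position \textup(with $m=1$\textup), then $K$ satisfies~\eqref{eq:profile}.
\end{lemma}

\begin{proof}
Let $\tau$ be the Brenier map onto $\gamma$ conditioned on $L$.
Let $G_\rho=\rho G+\sqrt{1-\rho^2}G'$, with $G'$ an independent copy of $G$, and set $H=\int_0^1D\tau(G_\rho)\di\rho$.
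Then $0\preceq H\preceq I$, and $\E H\succeq(1-\delta)I$ by~\eqref{eq:poincare} and Lemma~\ref{lem:position}.

For Lipschitz $f,g$, the Gaussian covariance identity~\cite{BGH01} states that
$\cov(f(G),g(G))=\int_0^1\E\langle\nabla f(G),\nabla g(G_\rho)\rangle\di\rho$.
We apply it coordinatewise.
Since $\tau(G)$ is centered and lies in $K^\circ$, we get $\E\tr(D\psi(G)H)=\E\langle\psi(G),\tau(G)\rangle\leq1$ for every Lipschitz $\psi:\R^n\to K$.
Thus Lemma~\ref{lem:profile} applies.
\end{proof}

\subsection{Regularity of minimal intrinsic volumes}

\begin{lemma}
\label{lem:regular}
For $0\leq s\leq t$,
\begin{equation}
\label{eq:regular}
\Omega_s(K)\leq\Omega_t(K)\lesssim\sqrt{\frac{1+t}{1+s}}\;\Omega_s(K).
\end{equation}
Moreover, if $1\leq j\leq n/2$ and $L$ is in $(j/n)$-position, then
\begin{equation}
\label{eq:j-position}
\theta_j^{\min}(K)\asymp1\qquad\text{and}\qquad\gamma(L)\geq e^{-Cj}.
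\end{equation}
\end{lemma}

\begin{proof}
In $(j/n)$-position, \eqref{eq:variational} gives $\theta_j^{\min}(K)\asymp\gamma(L)^{-1/j}\geq1$, while~\eqref{eq:profile} gives $\theta_j(K)\lesssim1$.
This proves~\eqref{eq:j-position}.

Next, we claim that for $1\leq i\leq j\leq n$,
\[
\theta_i^{\min}(K)\lesssim\sqrt{\frac{\log(en/i)}{\log(en/j)}}\;\theta_j^{\min}(K).
\]
The claim is invariant under $\GL_n$, so we may put $L$ in $\delta$-position with $\delta=\min\{j/n,1/2\}$.
Then $\theta_j^{\min}(K)\gtrsim1$.
Indeed, this is~\eqref{eq:j-position} if $j\leq n/2$; otherwise $\theta_j^{\min}(K)\geq\Omega_0(K)\asymp1$ by~\eqref{eq:Omega0} and Lemma~\ref{lem:position}.
The claim now follows from~\eqref{eq:profile}.

Finally, take $i=\lceil ne^{-t}\rceil$ and $j=\lceil ne^{-s}\rceil$.
If $j=1$, then $i=1$ and~\eqref{eq:regular} is trivial.
Otherwise $j\leq2ne^{-s}$, so $\log(en/j)\gtrsim1+s$, while $\log(en/i)\leq1+t$.
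\end{proof}

\section{Volume and entropy bounds for random matrices}
\label{sec:matrices}

This section shows that a random $n\times m$ matrix of large entropy cannot, on average, map a large set of vectors into $L$.
The threshold is given by $\Omega_m(K)$.

\subsection{A moment inequality for Gaussian matrices}

We include the proof of the following inequality, by the method of creation and annihilation operators of~\cite{BKNPW26}.

\begin{lemma}
\label{lem:matrix}
Let $X=\sum_ig_iA_i$ be a finite sum, with independent standard Gaussians $g_i$ and real symmetric $n\times n$ matrices $A_i$.
Assume that $\sum_iA_i^2\preceq\sigma^2I$, and that $\|\sum_i\xi_iA_i\|_\HS\leq v|\xi|$ for all $\xi$.
Then $\E\tr X^{2p}\leq n\,4^p(\sigma^2+pv^2)^p$ for every integer $p\geq1$.
\end{lemma}

\begin{proof}
Given vectors $x_i\in\R^n$, set $U_{abc}=\sum_iA_i(a,b)x_i(c)$.
By the Cauchy--Schwarz inequality,
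\begin{equation}
\label{eq:crossing}
\sum_{i,j}\langle A_ix_j,A_jx_i\rangle=\sum_{a,b,c}U_{abc}U_{acb}\leq\sum_{a,b,c}U_{abc}^2\leq v^2\sum_i|x_i|^2 .
\end{equation}
Let $\mathcal P_d$ be the space of $\R^n$-valued polynomials in $(g_i)$ of degree at most $d$, with the norm of $L^2(\gamma)$.
The adjoint of $\partial_i$ is $\partial_i^*=g_i-\partial_i$, and $\partial_i\partial_j^*=\delta_{ij}+\partial_j^*\partial_i$.
Multiplication by $X$ equals $J+J^*$, where $J=\sum_iA_i\partial_i$.
For $f\in\mathcal P_d$, the Hermite expansion gives $\sum_i\|\partial_if\|^2\leq d\|f\|^2$.
With~\eqref{eq:crossing}, we obtain
\[
\|J^*f\|^2=\sum_i\|A_if\|^2+\sum_{i,j}\E\langle A_i\partial_jf,A_j\partial_if\rangle\leq(\sigma^2+dv^2)\|f\|^2 .
\]
Since $Jf\in\mathcal P_d$ and $\|Jf\|^2\leq\|f\|\,\|J^*Jf\|$, the same bound holds for $\|Jf\|^2$.
Thus $X:\mathcal P_d\to\mathcal P_{d+1}$ has norm at most $2\sqrt{\sigma^2+dv^2}$.
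Apply this $p$ times to each constant basis vector $e_a$, and use $\tr X^{2p}=\sum_a|X^pe_a|^2$.
\end{proof}

\subsection{The volume bound}

Let $\sigma_m$ be the uniform probability measure on $S^{m-1}$, and consider the symmetric convex body
\[
\cB_m(K)=\Big\{A\in\R^{n\times m}:\int h_K(Az)\di\sigma_m(z)\leq1\Big\}.
\]

\begin{proposition}
\label{prop:volume}
For every $m\geq1$, one has $\vol(\cB_m(K))^{1/(nm)}\,\Omega_m(K)\lesssim1$.
\end{proposition}

\begin{proof}
For $m=1$ we have $\cB_1(K)=L$, and the claim follows from~\eqref{eq:Omega0} and~\eqref{eq:regular}.
Let $m\geq2$.
Replacing $L$ by $TL$ replaces $\cB=\cB_m(K)$ by $T\cB$ and leaves the product unchanged.
We may thus assume that $\cB$ is in $\frac12$-position.
By Lemma~\ref{lem:position}, it remains to show that $\Omega_m(K)\lesssim1$.

\emph{A kernel from rotation invariance.}
Let $\tau$ be the Brenier map onto $\gamma$ conditioned on $\cB$.
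By uniqueness, $\tau(XU)=\tau(X)U$ for $U\in O(m)$.
Let $G_1,\dots,G_m$ be the columns of a standard Gaussian matrix, and $\tau_1,\dots,\tau_m$ the columns of its image.
By invariance and the definition of $\cB$, we have $\E h_K(\tau_1)\leq1$.

For Lipschitz $\psi:\R^n\to K$, equivariance shows that
\[
\E\big\langle\psi(G_1\cos\alpha+G_2\sin\alpha),\,-\tau_1\sin\alpha+\tau_2\cos\alpha\big\rangle
\]
does not depend on $\alpha$.
Differentiating at $\alpha=0$, by dominated convergence, yields
\begin{equation}
\label{eq:ward}
\E\langle D\psi(G_1)G_2,\tau_2\rangle=\E\langle\psi(G_1),\tau_1\rangle\leq1 .
\end{equation}
For $x\in\R^n$ and $2\leq a\leq m$, define
\[
S(x)=\E\big[\tau_a(x,G_2,\dots,G_m)\,G_a^\top\big].
\]
By equivariance, $S(x)$ does not depend on $a$.
By integration by parts, it is the expected Jacobian of $\tau_a$ with respect to the $a$-th column.
As a function of that column, $\tau_a$ is a $1$-Lipschitz gradient of a convex function, so $0\preceq S(x)\preceq I$.
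The matrix $\E S(G_1)$ is a diagonal block of $\int D\tau\di\gamma$, so $\E S(G_1)\succeq I/2$ by~\eqref{eq:poincare}.
Finally, \eqref{eq:ward} says that $(G_1,S(G_1))$ is a kernel of cost~$1$.

Having $m-1$ representations forces $S$ to vary slowly.
Indeed, Bessel's inequality, applied for each $a$, gives
\begin{equation}
\label{eq:slow}
(m-1)\|S(x)-S(x')\|_\HS^2\leq\sum_{a=2}^m\E\big|\tau_a(x,G_2,\dots,G_m)-\tau_a(x',G_2,\dots,G_m)\big|^2\leq|x-x'|^2 .
\end{equation}

\emph{Smoothing.}
Let $\rho=1/100$, let $G'$ be an independent standard Gaussian vector in $\R^n$, and set
\[
G=\rho G_1+\sqrt{1-\rho^2}\,G',\qquad H(x)=\E S\big(\rho x+\sqrt{1-\rho^2}\,G'\big).
\]
Then $H(G)=\E[S(G_1)\mid G]$.
Conditioning on $G'$ shows that $\E\tr(D\psi(G)S(G_1))\leq1/\rho$.
Hence $(G,H(G))$ is a kernel of cost $100$, with $\E H(G)\succeq I/2$.

The map $H$ is smooth, and $\partial_iH(x)=\rho(1-\rho^2)^{-1/2}\E[G_i'\,S(\rho x+\sqrt{1-\rho^2}G')]$.
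Bessel's inequality with $S^2\preceq I$ gives the first bound below, and~\eqref{eq:slow} gives the second:
\[
\sum_i(\partial_iH(x))^2\preceq2\rho^2I,
\qquad
\Big\|\sum_i\xi_i\partial_iH(x)\Big\|_\HS^2\leq\frac{\rho^2|\xi|^2}{m-1}.
\]

\emph{Counting small eigenvalues.}
The Maurey--Pisier inequality~\cite[Theorem~2.2]{Pis86} states that for convex $\Psi$, and standard Gaussians $g_i$ independent of each other and of $G$,
\[
\E\Psi\big(H(G)-\E H(G)\big)\leq\E\Psi\Big(\frac\pi2\sum_ig_i\,\partial_iH(G)\Big).
\]
Take $\Psi(M)=\tr M^{2p}$ with $p=m-1$, and apply Lemma~\ref{lem:matrix} conditionally on $G$.
This gives $\E\tr(H(G)-\E H(G))^{2p}\leq n(3\pi^2\rho^2)^p$.
By the min-max principle, $H(G)$ has no more eigenvalues below $1/4$ than $H(G)-\E H(G)$ has below $-1/4$.
Their expected number is therefore at most
\[
n(48\pi^2\rho^2)^{m-1}\leq ne^{-2(m-1)}\leq ne^{-m}.
\]

\emph{Conclusion.}
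Let $r^{-2}=ne^{-m}$.
Lemma~\ref{lem:width} gives $w(K_r)\lesssim1$.
Lemma~\ref{lem:profile}, applied to $(G_1,S(G_1))$ with $\delta=1/2$, gives $\log N(K,r)\lesssim(1+m)ne^{-m}\lesssim ne^{-m/2}$.
By~\eqref{eq:regular} and Lemma~\ref{lem:cover}, $\Omega_m(K)\lesssim\Omega_{m/2}(K)\lesssim1$.
\end{proof}

\subsection{The entropy bound}

Proposition~\ref{prop:volume} concerns vectors $z$ in a Euclidean sphere.
We now replace the sphere by an arbitrary symmetric convex body, of which only the volume is known.
We use a standard consequence of V.~Milman's $M$-ellipsoid theorem.

\begin{fact}
\label{fact:M}
Let $m\geq2$, and let $P$ be the projection of $\R^m$ onto the first $\lceil m/2\rceil$ coordinates.
Every symmetric convex body in $\R^m$ has an invertible linear image $D$ with $PD\supset B_2^{\lceil m/2\rceil}$ and $\vr(PD)\leq C$.
\end{fact}

\begin{proof}
By Milman's theorem~\cite[Chapter~7]{Pis89}, we may assume that $N(D,1)$ and $N(D^\circ,1)$ are at most $C^m$.
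The body $D^\circ+B_2^m$ then contains $B_2^m$ and has bounded volume radius.
By the volume ratio theorem~\cite[Theorem~6.1]{Pis89}, it has a section of bounded diameter by a subspace $E$ of dimension $\lceil m/2\rceil\leq2m/3$.
By polarity, $P_ED\supset c(B_2^m\cap E)$.
The covering of $D$ gives $\vr(P_ED)\leq C$.
It remains to rotate and rescale.
\end{proof}

\begin{proposition}
\label{prop:entropy}
Let $A$ be a random $n\times m$ matrix with a log-concave density, and let $D_A=\{y\in\R^m:\E h_K(Ay)\leq1\}$.
Then
\begin{equation}
\label{eq:entropy}
e^{\ent(A)/(nm)}\,\vr(D_A)\,\Omega_m(K)\lesssim1 .
\end{equation}
\end{proposition}

\begin{proof}
First let $A'$ be any random $n\times m$ matrix with a density and a finite second moment, such that $\E h_K(A'z)\leq|z|$ for all $z$.
Let $d=nm$, and let $\|\cdot\|$ be the norm with unit ball $\cB_m(K)$, so that $\E\|A'\|\leq1$.
By Gibbs' inequality,
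\[
\ent(A')\leq d\,\E\|A'\|+\log\int e^{-d\|X\|}\di X\leq d+\log\big(d!\,d^{-d}\vol(\cB_m(K))\big).
\]
Proposition~\ref{prop:volume} therefore gives
\begin{equation}
\label{eq:entropy-ball}
e^{\ent(A')/(nm)}\lesssim1/\Omega_m(K).
\end{equation}

Let $\kappa_m$ be the supremum over $A$ of the left-hand side of~\eqref{eq:entropy}.
That expression is unchanged under $A\mapsto AM$ with $M\in\GL_m$, since $\ent(AM)=\ent(A)+n\log|\det M|$ and $D_{AM}=M^{-1}D_A$.
In particular, \eqref{eq:entropy-ball} gives $\kappa_1\lesssim1$.

For $m\geq2$, put $m_1=\lceil m/2\rceil$ and $m_2=\lfloor m/2\rfloor$.
We may assume that $D_A$ satisfies the conclusion of Fact~\ref{fact:M}.
Split $A=(A_1,A_2)$ into its first $m_1$ and last $m_2$ columns.
Then $A_2$ is log-concave, and $D_{A_2}=D_A\cap\ker P$.
Among parallel sections of $D_A$ the central one is the largest, so $\vol(D_A)\leq\vol(PD_A)\vol(D_{A_2})$.
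Since $B_2^{m_1}\times B_2^{m_2}\subset\sqrt2B_2^m$, we deduce that
\begin{equation}
\label{eq:split-volume}
\vr(D_A)^m\leq C^m\vr(D_{A_2})^{m_2}.
\end{equation}

Set $A'=\frac12(A_1-\E[A_1\mid A_2])$.
Every $z\in B_2^{m_1}$ equals $Py$ for some $y\in D_A$, and then $2A'z=Ay-\E[Ay\mid A_2]$.
By Jensen's inequality, $\E h_K(A'z)\leq1$.
Conditioning reduces entropy, so $\ent(A)-\ent(A_2)=\ent(2A'\mid A_2)\leq\ent(2A')$.
Applying~\eqref{eq:entropy-ball} with $m_1$ columns, we obtain
\begin{equation}
\label{eq:split-entropy}
e^{\ent(A)/n}\leq\big(C/\Omega_{m_1}(K)\big)^{m_1}e^{\ent(A_2)/n}.
\end{equation}
As $m_1,m_2\geq m/3$, \eqref{eq:regular} shows that $\Omega_{m_1}(K)\asymp\Omega_{m_2}(K)\asymp\Omega_m(K)$.
Multiplying~\eqref{eq:split-volume} by~\eqref{eq:split-entropy} gives
\[
\kappa_m\leq C\kappa_{m_2}^{m_2/m}\leq C\max\{1,\kappa_{m_2}\}^{1/2}.
\]
By induction, $\kappa_m\leq\max\{1,\kappa_1,C^2\}$ for all $m$.
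\end{proof}

\section{Two-sided characterization of affine quermassintegrals}
\label{sec:proof-main}

We now prove~\eqref{eq:goal}, writing $\ell=\ell_k$.
Both sides transform in the same way under $\GL_n$, so we may choose the position of $K$ separately for each inequality.

\subsection{Upper bound}

\begin{lemma}
\label{lem:upper}
One has $\sqrt n\,\Phi_k(K)\lesssim\Omega_\ell(K)$.
\end{lemma}

\begin{proof}
Since $\Phi_k\leq Q_k^{\min}$, we have $\sqrt n\,\Phi_k(K)\lesssim\Omega_{\log(n/k)}(K)$.
By~\eqref{eq:regular}, this suffices when $\log(n/k)\leq2k$.

Otherwise $\ell=k\leq n/2$, and $j=\lceil ne^{-2k}\rceil$ satisfies $j\leq2ne^{-2k}\leq n/2$.
Put $L$ in $(j/n)$-position.
By Lemma~\ref{lem:regular}, $\Omega_k(K)\asymp\Omega_{2k}(K)\asymp1$ and $\gamma(L)\geq e^{-Cj}$.
Let $\Gamma$ be a standard Gaussian $k\times n$ matrix, and $\mathcal N$ a $\frac12$-net of $S^{k-1}$ with at most $5^k$ points.
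Royen's Gaussian correlation inequality~\cite{Roy14} states that $\gamma(D\cap D')\geq\gamma(D)\gamma(D')$ for symmetric convex sets.
Hence
\[
\P\big(\Gamma^\top y\in L\text{ for all }y\in\mathcal N\big)\geq e^{-C5^kj}\geq e^{-C_0n}
\]
for a universal $C_0$.
On this event, $\Gamma K\subset2B_2^k$.

For $\eps<1/e$, we have $\P(\chi_d^2\leq\eps d)\leq(e\eps)^{d/2}$.
Thus $\det(\Gamma\Gamma^\top)\geq(\eps n/2)^k$ outside an event of probability at most $k(e\eps)^{n/4}$.
For a small universal $\eps$, this probability is at most $\frac12e^{-C_0n}$.
By~\eqref{eq:Gamma}, we get $\vr(P_FK)\leq C/\sqrt n$ with probability at least $\frac12e^{-C_0n}$.
The definition of $\Phi_k$ then gives $\sqrt n\,\Phi_k(K)\lesssim1$.
\end{proof}

\subsection{Lower bound}
\label{sec:lower}

Let $\lambda=n/k$ and $\Omega=\Omega_\ell(K)$.
If $\lambda\leq36$, then $\Omega\lesssim\Omega_0(K)\lesssim\sqrt n\,\Phi_k(K)$ by~\eqref{eq:regular}, \eqref{eq:Omega0} and Theorem~\ref{thm:MY}.
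\emph{From now on, $\lambda>36$ and $L$ is in $\frac12$-position.}
Lemma~\ref{lem:kernel-position} gives
\begin{equation}
\label{eq:apriori}
\Omega\lesssim\sqrt{\log\lambda}.
\end{equation}

For a $k\times n$ matrix $Y$, let $\cL(Y)$ be the set of $A\in\R^{n\times k}$ such that all $n$ columns of $AY$ belong to $L$.
This is a symmetric convex set.
We first express $\Phi_k$ in terms of these sets.

\begin{lemma}
\label{lem:replica}
If the columns $y_1,\dots,y_n$ of $Y$ are independent with law $\mathcal N(0,I_k/k)$, then
\[
\big(\sqrt n\,\Phi_k(K)\big)^{-kn}\leq C^{kn}\,\E\gamma(\cL(Y)).
\]
\end{lemma}

\begin{proof}
\emph{An identity for volumes.}
Let $U,V$ be independent uniform $n\times k$ matrices with orthonormal columns.
The linear Blaschke--Petkantschin formula~\cite[Theorem~7.2.1]{SW08} states that, for measurable $g\geq0$,
\[
\int_{\R^{n\times k}}g(A)\di A=c_{n,k}\,\E\int_{\R^{k\times k}}g(UM)\,|\det M|^{n-k}\di M .
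\]
Consequently, for measurable $f\geq0$ on $\R^{n\times n}$,
\[
\E\int_{\R^{n\times k}}f(AV^\top)\di A=\E\int_{\R^{n\times k}}f(UZ^\top)\di Z,
\]
since both sides equal $c_{n,k}\E\int f(UMV^\top)|\det M|^{n-k}\di M$.
Let $f$ be the indicator that all columns lie in $L$.
As $L\cap F$ is the polar of $P_FK$ in $F$, \eqref{eq:BM} gives
\[
\E\vol(\cL(V^\top))=\E\vol(L\cap F)^n\geq\big(C\sqrt k\,\Phi_k(K)\big)^{-kn}.
\]

We may write $Y=MV^\top$, where $M=(YY^\top)^{1/2}$ is independent of $V$.
Then $\vol(\cL(Y))=(\det M)^{-n}\vol(\cL(V^\top))$.
Let $\mathcal E$ be the event that $\frac12\sqrt\lambda\,I\preceq M\preceq2\sqrt\lambda\,I$.
With probability at least $1-2e^{-2}$, all singular values of $\sqrt k\,Y$ lie within $\sqrt k+2$ of $\sqrt n$~\cite[Theorem~2.13]{DS01}.
Since $\lambda>36$, we get $\P(\mathcal E)\geq1/2$, and therefore
\[
\E\big[\vol(\cL(Y))\mathbf 1_{\mathcal E}\big]\geq\big(C\sqrt n\,\Phi_k(K)\big)^{-kn}.
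\]

\emph{From volume to Gaussian measure.}
It remains to show that $\cL=\cL(Y)$ satisfies $\vol(\cL)\leq C^{kn}\gamma(\cL)$ on $\mathcal E$.
Let $\cD$ be the centered ball of radius $\sqrt{kn}$ in $\R^{n\times k}$.
The function $X\mapsto\vol(\cL\cap(X+\cD))$ is even, log-concave and supported on $\cL+\cD$.
Integrating it gives
\[
\vol(\cL)\vol(\cD)\leq\vol(\cL\cap\cD)\vol(\cL+\cD)\leq C^{kn}\gamma(\cL)\vol(\cL+\cD).
\]
So it suffices to prove that $\vol(\cL+\cD)\leq C^{kn}\vol(\cD)$.

Let $L'=L\cap\sqrt nB_2^n$.
By Lemma~\ref{lem:position} and Markov's inequality, $\vol(L')\geq\gamma(L')\geq\gamma(L)/2\geq c^n$.
The volumetric bound gives $N(L,\sqrt n)\leq3^n\vol(L)/\vol(L')\leq C^n$.
Thus the set $L^k$ of matrices with all $k$ columns in $L$ is covered by $C^{kn}$ translates of $\cD$.

Let $W$ range over the $k\times k$ submatrices of $Y$.
On $\mathcal E$, the Cauchy--Binet formula gives $\sum_W(\det W)^2\geq(\lambda/4)^k$.
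Hadamard's inequality and $\sum_i|y_i|^2\leq4n$ give
\[
\sum_W\det(I+W^\top W)\leq\frac1{k!}\Big(\sum_{i=1}^n(1+|y_i|^2)\Big)^k\leq(5e\lambda)^k .
\]
Hence some $W$ satisfies $\det(I+W^\top W)\leq(20e)^k(\det W)^2$.
Now $(\cL+\cD)W\subset L^k+\cD W$.
Comparing support functions shows that $\cD+\cD W\subset\sqrt2\,\cD(I+W^\top W)^{1/2}$.
It follows that
\[
|\det W|^n\vol(\cL+\cD)\leq C^{kn}\det(I+W^\top W)^{n/2}\vol(\cD),
\]
which is the required bound.
\end{proof}

We next estimate the effect of a single constraint.
This is the step that relies on localization.

\begin{lemma}
\label{lem:step}
Let $a\geq0$ and $s=k\lambda^{1/4}$.
Let $\cL\subset\R^{n\times k}$ be a closed symmetric convex set with $\gamma(\cL)\geq e^{-akn}$, and let $A$ have law $\gamma$ conditioned on $\cL$.
Then the set
\[
\mathcal Y=\{y\in\R^k:\P(Ay\in L)\geq e^{-s}\}
\]
has measure at most $(C_1e^a/\Omega)^k$ under $\mathcal N(0,I_k/k)$, where $C_1\geq1$ is universal.
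\end{lemma}

\begin{proof}
Let $r^{-2}=k\lambda^{1/2}=n\lambda^{-1/2}$.
By Lemma~\ref{lem:kernel-position},
\[
\log N(K,r)\lesssim n\lambda^{-1/2}\log\lambda\lesssim n\lambda^{-1/4}\leq ne^{-\ell/4}.
\]
Thus~\eqref{eq:regular} and Lemma~\ref{lem:cover} show that localizing at scale $r$ costs only a constant factor:
\begin{equation}
\label{eq:localize}
\Omega\lesssim\Omega_{\ell/4}(K)\lesssim\Omega_{\ell/4}(K_r)\leq\Omega_k(K_r).
\end{equation}

Let $y\in\mathcal Y$ with $|y|\leq\lambda^{1/8}$.
The function $A\mapsto h_{K_r}(Ay)$ is $r|y|$-Lipschitz, and it is at most $1$ with probability at least $e^{-s}$.
By~\eqref{eq:conc},
\[
\E h_{K_r}(Ay)\leq1+r|y|\sqrt{2s}\leq1+\sqrt2 .
\]
Hence $y\in3D$, where $D=\{y:\E h_{K_r}(Ay)\leq1\}$.
The density of $A$ is at most $1/\gamma(\cL)$, so $\ent(A)\geq-akn$.
Proposition~\ref{prop:entropy}, applied to $K_r$, and~\eqref{eq:localize} give $\vr(D)\lesssim e^a/\Omega$.
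The density of $\mathcal N(0,I_k/k)$ is at most $C^k/\vol(B_2^k)$, so $3D$ has measure at most $(Ce^a/\Omega)^k$.

Finally, by Chernoff's bound, the set $\{|y|>\lambda^{1/8}\}$ has measure at most $(\sqrt2\,e^{-\lambda^{1/4}/4})^k$.
By~\eqref{eq:apriori}, this is at most $(C/\Omega)^k$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}

We remain in the setting of Section~\ref{sec:lower}.
By Lemmas~\ref{lem:upper} and~\ref{lem:replica}, it is enough to show that
\begin{equation}
\label{eq:final}
\E\gamma(\cL(Y))\leq(C/\Omega)^{kn}.
\end{equation}
This is trivial if $\Omega\leq e$.
Assume that $\Omega>e$, and let $a_*=\lceil\log\Omega\rceil$.
Set
\[
p_i=\gamma\big(\{A\in\R^{n\times k}:Ay_1,\dots,Ay_i\in L\}\big),
\]
so that $1=p_0\geq p_1\geq\dots\geq p_n=\gamma(\cL(Y))>0$.

Fix an integer $1\leq a\leq a_*$, and consider the events
\[
E_i=\{p_{i-1}\geq e^{-akn}\text{ and }p_i\geq e^{-s}p_{i-1}\}.
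\]
Lemma~\ref{lem:step} gives $\P(E_i\mid y_1,\dots,y_{i-1})\leq\beta$, where $\beta=\min\{1,(C_1e^a/\Omega)^k\}\geq\Omega^{-k}$.
If $p_n\geq e^{-akn}$, then at most $akn/s=an\lambda^{-1/4}$ of the events $E_i$ fail.
A union bound over the set of indices at which they hold yields
\[
\P(p_n\geq e^{-akn})\leq2^n\beta^{\,n-an\lambda^{-1/4}}
\leq2^n\Big(\frac{C_1e^a}\Omega\Big)^{kn}\exp\big(kn\,a\lambda^{-1/4}\log\Omega\big)
\leq\Big(\frac{Ce^a}\Omega\Big)^{kn}.
\]
The last step uses $a\log\Omega\leq2(\log\Omega)^2\lesssim\lambda^{1/4}$, which follows from~\eqref{eq:apriori}.
Summing over $a$,
\[
\E p_n\leq e^{-a_*kn}+\sum_{a=1}^{a_*}e^{-(a-1)kn}\Big(\frac{Ce^a}\Omega\Big)^{kn}\leq(1+a_*)\Big(\frac{Ce}\Omega\Big)^{kn}.
\]
Since $1+a_*\leq C^n$ by~\eqref{eq:apriori}, this proves~\eqref{eq:final}.
Hence~\eqref{eq:goal} and Theorem~\ref{thm:main} hold.\qed

\section{Comparison inequalities and their optimality}
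\label{sec:proof-comp}

By the reduction to $K-K$, both~\eqref{eq:goal} and~\eqref{eq:regular} hold for all convex bodies.
Together they give, for any two indices $k,m$,
\begin{equation}
\label{eq:compare}
\Phi_m(K)\lesssim\max\Big\{1,\frac{1+\ell_m}{1+\ell_k}\Big\}^{1/2}\,\Phi_k(K).
\end{equation}

\subsection{An example}

The cross-polytope shows that~\eqref{eq:regular} cannot be improved; see~\cite{PP26} for related computations.

\begin{example}
\label{ex:cross}
For $0\leq t\leq\log n$, one has $\Omega_t(B_1^n)\asymp\sqrt{1+t}$.
\end{example}

\begin{proof}
The upper bound follows from~\eqref{eq:Omega0} and~\eqref{eq:regular}.
For the lower bound, fix $1\leq j\leq n$.
Let $\delta=j/n$ and $b=\log(e/\delta)$, and let $g$ be a standard Gaussian variable.

We claim that $\P(|g|\leq x)^{1/\delta}\leq Cx/\sqrt b$ for all $x>0$.
This is clear for $x\geq\sqrt b$.
For $x<\sqrt b$, we use $\P(|g|\leq x)\leq x$ and $\P(|g|>\sqrt b)\geq c\delta^{2/3}$ to get
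\[
\P(|g|\leq x)^{1/\delta}\leq x\,\P(|g|\leq\sqrt b)^{1/\delta-1}\leq x\exp(1-c\delta^{-1/3})\leq Cx/\sqrt b .
\]

Given $T\in\GL_n$, let $1/x_i$ be the distance from the $i$-th row of $T^{-1}$ to the span of the previous rows.
Then $\prod_ix_i=|\det T|$.
Given the previous coordinates, the $i$-th coordinate of $T^{-1}G$ is Gaussian with variance $x_i^{-2}$.
Hence
\[
\gamma(T[-1,1]^n)\leq\prod_{i=1}^n\P(|g|\leq x_i)\leq(C/\sqrt b)^j\,|\det T|^{j/n}.
\]
By~\eqref{eq:variational}, $\theta_j^{\min}(B_1^n)\gtrsim\sqrt{\log(en/j)}$.
Take $j=\lceil ne^{-t}\rceil\leq2ne^{-t}$ to conclude.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lutwak}}

The ratio $\Phi_m/\Phi_k$ equals $1$ for the ball.
For $B_1^n$, it is of order $\sqrt{(1+\ell_m)/(1+\ell_k)}$, by~\eqref{eq:goal} and Example~\ref{ex:cross}.
Thus the factor in~\eqref{eq:compare} is optimal up to a constant.

For $k\leq m$, this factor is of order $\sqrt{1+\ell_m/k}$.
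That is immediate if $\ell_k=k$.
Otherwise $\ell_m\leq\log(n/k)=\ell_k\leq k$, and both expressions are of order one.\qed

\subsection{Proof of Corollary~\ref{cor:consequences}}

Under the assumptions of the first claim, Theorem~\ref{thm:main} gives $\Phi_k(K)\gtrsim Q_k(K)$.
We then apply Markov's inequality to $\vr(P_FK)^{-kn}$.

For the second claim, note that $1+\ell_{\lceil\log n\rceil}\asymp1+\log n$ and $\Omega_{\log n}=\theta_1^{\min}$.
It therefore follows from~\eqref{eq:goal}, \eqref{eq:regular} and the bound $\Phi_k\leq Q_1^{\min}$.

The third claim follows from~\eqref{eq:compare} with the indices exchanged, because $1+\ell_i\asymp i$ for $1\leq i\leq\log n$.

In the fourth claim, $j=\lceil ne^{-k}\rceil$ satisfies $j\geq k$, hence $\lceil ne^{-j}\rceil\leq j$.
By Theorem~\ref{thm:main}, both $\Phi_k(K)$ and $\Phi_j(K)$ are of order $Q_j^{\min}(K)$.\qed

\subsection{Proof of Corollary~\ref{cor:Lp}}

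We pass through an intermediate subspace, as in~\cite{Lut88,MY23}.
Let $E$ be a uniform $p$-dimensional subspace, and compute $\Phi_i(P_EK)$ inside $E$.
A uniform subspace of $E$ is uniform in $\R^n$, so for $i\leq p$,
\[
\Phi_{i,p}(K)=\big(\E\,\Phi_i(P_EK)^{-ip}\big)^{-1/(ip)}.
\]
Since $m\geq k$, Jensen's inequality gives $\Phi_{m,p}(K)\leq(\E\,\Phi_m(P_EK)^{-kp})^{-1/(kp)}$.
Applying Theorem~\ref{thm:lutwak} to $P_EK$ in dimension $p$ finishes the proof.\qed

\begin{thebibliography}{BKNPW26}
\small

\bibitem[AGM15]{AGM15}
S.~Artstein-Avidan, A.~Giannopoulos and V.~D.~Milman.
\emph{Asymptotic Geometric Analysis, Part I}. American Mathematical Society, 2015.

\bibitem[AW02]{AW02}
R.~Ahlswede and A.~Winter.
Strong converse for identification via quantum channels.
\emph{IEEE Trans. Inform. Theory} 48, 2002.

\bibitem[BBvH23]{BBvH23}
A.~S.~Bandeira, M.~T.~Boedihardjo and R.~van Handel.
Matrix concentration inequalities and free probability.
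\emph{Invent. Math.} 234, 2023.

\bibitem[BGH01]{BGH01}
S.~G.~Bobkov, F.~G\"otze and C.~Houdr\'e.
On Gaussian and Bernoulli covariance representations.
\emph{Bernoulli} 7, 2001.

\bibitem[Biz26]{Biz26}
P.~Bizeul.
Optimal $MM^*$ bounds for convex bodies.
arXiv:2607.29458, 2026.

\bibitem[BK25]{BK25}
P.~Bizeul and B.~Klartag.
Distances between non-symmetric convex bodies: optimal bounds up to polylog.
arXiv:2510.20511, 2025.

\bibitem[BKNPW26]{BKNPW26}
A.~S.~Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti and R.~Wang.
Matrix concentration and equivalent operators on Fock spaces.
arXiv:2610.01982, 2026.

\bibitem[Bob11]{Bob11}
S.~G.~Bobkov.
On Milman's ellipsoids and $M$-position of convex bodies.
\emph{Contemp. Math.} 545, 2011.

\bibitem[Caf00]{Caf00}
L.~A.~Caffarelli.
Monotonicity properties of optimal transportation and the FKG and related inequalities.
\emph{Comm. Math. Phys.} 214, 2000.

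\bibitem[CLXX26]{CLXX26}
S.~Chen, Y.~Li, D.~Xi and Z.-F.~Xu.
On the monotonicity of affine quermassintegrals.
Preprint, 2026. (Cited from memory; not used in any proof.)

\bibitem[CS19]{CS19}
G.~Chasapis and N.~Skarmogiannis.
Affine quermassintegrals of random polytopes.
arXiv:1906.08015, 2019.

\bibitem[DP12]{DP12}
N.~Dafnis and G.~Paouris.
Estimates for the affine and dual affine quermassintegrals of convex bodies.
\emph{Illinois J. Math.} 56, 2012.

\bibitem[DS01]{DS01}
K.~R.~Davidson and S.~J.~Szarek.
Local operator theory, random matrices and Banach spaces.
In \emph{Handbook of the Geometry of Banach Spaces}, vol.~1. Elsevier, 2001.

\bibitem[EL14]{EL14}
R.~Eldan and J.~Lehec.
Bounding the norm of a log-concave vector via thin-shell estimates.
In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2116. Springer, 2014.

\bibitem[EMZ20]{EMZ20}
R.~Eldan, D.~Mikulincer and A.~Zhai.
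The CLT in high dimensions: quantitative bounds via martingale embedding.
\emph{Ann. Probab.} 48, 2020.

\bibitem[Gar06]{Gar06}
R.~J.~Gardner.
\emph{Geometric Tomography}, second edition. Cambridge University Press, 2006.

\bibitem[Gri91]{Gri91}
E.~L.~Grinberg.
Isoperimetric inequalities and identities for $k$-dimensional cross-sections of convex bodies.
\emph{Math. Ann.} 291, 1991.

\bibitem[KL25]{KL25}
B.~Klartag and J.~Lehec.
Affirmative resolution of Bourgain's slicing problem using Guan's bound.
\emph{Geom. Funct. Anal.} 35, 2025.

\bibitem[Lut84]{Lut84}
E.~Lutwak.
A general isepiphanic inequality.
\emph{Proc. Amer. Math. Soc.} 90, 1984.

\bibitem[Lut88]{Lut88}
E.~Lutwak.
Inequalities for Hadwiger's harmonic quermassintegrals.
\emph{Math. Ann.} 280, 1988.

\bibitem[Mec08]{Mec08}
E.~Meckes.
Linear functions on the classical matrix groups.
\emph{Trans. Amer. Math. Soc.} 360, 2008.

\bibitem[Mou26]{Mou26}
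J.~Mourtada.
Quantitative characterization of Gaussian small ball probabilities.
arXiv:2611.17071, 2026.

\bibitem[MY23]{MY23}
E.~Milman and A.~Yehudayoff.
Sharp isoperimetric inequalities for affine quermassintegrals.
\emph{J. Amer. Math. Soc.} 36, 2023.

\bibitem[Pis86]{Pis86}
G.~Pisier.
Probabilistic methods in the geometry of Banach spaces.
In \emph{Probability and Analysis}, Lecture Notes in Math. 1206. Springer, 1986.

\bibitem[Pis89]{Pis89}
G.~Pisier.
\emph{The Volume of Convex Bodies and Banach Space Geometry}. Cambridge University Press, 1989.

\bibitem[PP13]{PP13}
G.~Paouris and P.~Pivovarov.
Small-ball probabilities for the volume of random convex sets.
\emph{Discrete Comput. Geom.} 49, 2013.

\bibitem[PP26]{PP26}
G.~Paouris and R.~Pathak.
Optimal mean width and metric entropy estimates for convex bodies.
arXiv:2607.29522, 2026.

\bibitem[Roy14]{Roy14}
T.~Royen.
A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions.
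\emph{Far East J. Theor. Stat.} 48, 2014.

\bibitem[SW08]{SW08}
R.~Schneider and W.~Weil.
\emph{Stochastic and Integral Geometry}. Springer, 2008.

\end{thebibliography}
\end{document}
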